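\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\sf E}}
\renewcommand{\Pr}{{\sf P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\whp}{{\bf whp}}

\begin{document}
\title{\Large A Sandwich Theorem for Logconcave Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random point of $\R_+^N$ with a down-monotone logconcave density, scaled so that each coordinate has density $1$ at zero. We show that $X$ can be coupled with independent uniform variables $U_e$ and with independent exponential variables $\xi_e$ so that, with probability one, $cU_e\le X_e\le 4\xi_e$ for every coordinate $e$. Here $c>0$ is an absolute constant. It follows that the logconcave random graph $G_{F,p}$ of Frieze, Vempala and Vera lies between two Erd\H{o}s--R\'enyi graphs of comparable density, for all $p$ at once. For every monotone property, the threshold in $G_{n,p}$ therefore carries over to $G_{F,p}$ up to a constant factor, provided it is bounded away from $1$. The same coupling applies to random instances of monotone optimization problems.
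\end{abstract}

\section{Introduction}

Most of what is known about the random graph $G_{n,p}$ rests on the independence of its edges. Frieze, Vempala and Vera \cite{FVV} introduced a model in which convexity takes the place of independence. A vector $X$ of edge weights is drawn from a logconcave distribution $F$, and $G_{F,p}$ consists of the edges of weight at most $p$. Their guiding question was how much of the classical theory of thresholds survives.

So far this has been studied one property at a time. In \cite{FVV} the thresholds for connectivity and perfect matchings are found to within a factor of order $\ln n$, and Hamiltonicity is proved with a further slowly growing factor. Frieze and Tkocz \cite{FT} closed the gap for connectivity when the coordinates are negatively correlated. They also found a giant component when the conditional second moments are bounded. The arguments for general $F$ use the probability that given edges are all present or all absent. Such estimates support union bounds, but they do not allow theorems about $G_{n,p}$ to be applied directly.

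In this paper we treat all monotone properties together. We show that $X$ lies, coordinate by coordinate, between two vectors with independent entries. The loss is an absolute constant, and there is no exceptional event. In particular $G_{F,p}$ is sandwiched between two binomial random graphs, in the sense that Kim and Vu \cite{KV} proposed for random regular graphs.

The result is also a statement in convex geometry, since our vectors are the absolute values of unconditional logconcave vectors. Bobkov and Nazarov \cite{BN} compared these with product measures on orthants and boxes, and Lata{\l}a \cite{La} compared expected norms with those of the exponential vector. We obtain the comparison, in both directions, for all monotone events. Other forms of approximate independence have been established recently: the dimension-free Poincar\'e inequality \cite{MZ,BKL}, and the near independence of typical low-dimensional marginals \cite{AL}. They do not supply a monotone coupling, and we do not use them.

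We now fix the model, and then state the results.

\subsection{The model}

Let $F$ be a distribution on $\R_+^N$ with density $f$. We assume that $f$ is \emph{logconcave}, i.e., $\ln f$ is concave, and \emph{down-monotone}, i.e., nonincreasing in each coordinate. Examples are the uniform distributions on a cube, on a simplex $\{\sum\alpha_ex_e\le L\}$ with positive coefficients, and on any convex body cut out of the orthant by such constraints. For $X$ drawn from $F$ put
\[
a_e=\lim_{p\downarrow0}\frac{\Pr(X_e\le p)}{p},\qquad \sigma_e^2=\E X_e^2,
\]
and let $\sigma_{\min},\sigma_{\max}$ be the extreme values of $\sigma_e$. The two scales are equivalent: $1/\sqrt3\le a_e\sigma_e\le\sqrt2$, by Lemma \ref{tail} below.

For graphs we take $N=\binom n2$, index the coordinates by pairs of vertices, and let $G_{F,p}$ have the edge set $\{e:X_e\le p\}$. We write \whp\ for ``with probability tending to $1$ as $n\to\infty$''.

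\section{Results}

\subsection{Logconcave densities and product measures}

Throughout, $U$ has independent coordinates uniform on $[0,1]$, and $\xi$ has independent exponential coordinates of mean $1$. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $X$ have a down-monotone logconcave density on $\R_+^N$. Then $U$, $X$ and $\xi$ can be defined on one probability space so that, almost surely,
\[
c\,U_e\ \le\ a_eX_e\ \le\ 4\,\xi_e\qquad\text{for all }e.
\]
\end{theorem}

Both $U$ and $\xi$ satisfy the hypothesis with $a_e=1$, so only the constants can be improved. Neither constant can be $1$. The uniform density on $\{\sum x_e\le N\}$ has $a_e=1$ and takes the value $N!/N^N$ at the origin. Comparing the probabilities of small cubes at the origin shows that $4$ cannot be replaced by a number below $\ee$. The density proportional to $\exp(-\max_e x_e)$, rescaled so that $a_e=1$, takes the value $N^N/N!$ there, which forces $c\le1/\ee$. Our proof gives $c=10^{-16}$, and we have not tried to optimize this.

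\subsection{Random graphs from logconcave densities}

\begin{theorem}\label{sandwich}
Let $F$ have a down-monotone logconcave density. There are random graphs $G_p^-$ and $G_p^+$, each with independent edges, such that almost surely
\[
G^-_p\subseteq G_{F,p}\subseteq G^+_p\qquad\text{for all }p\ge0.
\]
The edge $e$ has probability $1-\ee^{-a_ep/4}$ in $G_p^-$ and $\min(1,a_ep/c)$ in $G_p^+$. In particular, with $C=\sqrt2/c$, we can arrange that
\[
G_{n,\,1-\exp(-p/(7\sigma_{\max}))}\ \subseteq\ G_{F,p}\ \subseteq\ G_{n,\,\min(1,\,Cp/\sigma_{\min})}.
\]
\end{theorem}

It is asked in \cite{FVV} whether every monotone property has a threshold when $F$ is uniform on an arbitrary simplex. Part (a) of the next theorem answers this for all $F$. It extends the theorem of Bollob\'as and Thomason \cite{BT} and has a short direct proof. Part (b), which says where the threshold is, needs Theorem \ref{main}.

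\begin{theorem}\label{thresh}
Let $F$ be as above. Let $\cP$ be a monotone increasing property that holds for the complete graph and fails for the empty graph.
\begin{description}
\item[(a)] There is a unique $p_F$ with $\Pr(G_{F,p_F}\in\cP)=1/2$, and for every $\omega\ge1$,
\[
\Pr(G_{F,p_F/\omega}\in\cP)\le1-2^{-1/\omega},\qquad
\Pr(G_{F,\omega p_F}\in\cP)\ge1-2^{-\omega}.
\]
\item[(b)] If $\Pr(G_{n,q}\in\cP)=1/2$ and $q\le1/2$, then
\[
\sigma_{\min}\,q/C\ \le\ p_F\ \le\ 14\,\sigma_{\max}\,q .
\]
\end{description}
\end{theorem}

Here are some instances. Each follows by inserting a known fact about $G_{n,p}$ into Theorem \ref{sandwich}; see \cite{JLR}, and \cite{Mo,JKV} for spanning trees and triangle factors.

\begin{corollary}\label{examples}
Let $F$ be as above.
\begin{description}
\item[(a)] If $p\ge8\sigma_{\max}\ln n/n$ then \whp\ $G_{F,p}$ is Hamiltonian. If $p\le\sigma_{\min}\ln n/(2Cn)$ then \whp\ it has isolated vertices.
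\item[(b)] If $p\ge8\sigma_{\max}/n$ then \whp\ $G_{F,p}$ has a component of linear size. If $p\le\sigma_{\min}/(2Cn)$ then \whp\ all components have size $O(\ln n)$.
\item[(c)] Suppose that $\sigma_e=\sigma$ for all $e$. The threshold is of order $\sigma\ln n/n$ for containing a given spanning tree of bounded degree, of order $\sigma n^{-2/3}(\ln n)^{1/3}$ for a triangle factor when $3\mid n$, and of order $\sigma n^{-1/2}$ for every two-colouring of the edges to have a monochromatic triangle.
\end{description}
\end{corollary}

Part (a) removes the extra factor from the Hamiltonicity theorem of \cite{FVV}, and includes the statement on isolated vertices conjectured there. Part (b) needs no assumption on conditional moments. Theorem \ref{main} does not refer to the meaning of the coordinates, so the sandwich holds equally for digraphs, hypergraphs and random formulas.

\subsection{Random optimization problems}

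The coupling compares the weights themselves, so it also applies when $X$ is a cost vector. The following is immediate.

\begin{corollary}\label{opt}
Let $\mathcal F$ be a nonempty family of sets of coordinates, and let $\mathrm{opt}(x)=\min_{S\in\mathcal F}\sum_{e\in S}x_e$. In the coupling of Theorem \ref{main}, almost surely,
\[
c\cdot\mathrm{opt}\big((U_e/a_e)_e\big)\ \le\ \mathrm{opt}(X)\ \le\ 4\cdot\mathrm{opt}\big((\xi_e/a_e)_e\big).
\]
\end{corollary}

This covers spanning trees, shortest paths, assignments, and symmetric and asymmetric traveling salesman tours. No symmetry of $F$ is required.

\section{Proofs: the exponential bound}

\subsection{Properties}

A set $A\subseteq\R_+^N$ is an \emph{up-set} if $x\in A$ and $y\ge x$ imply $y\in A$. Its complement is a \emph{down-set}. We write $X\preceq Y$ if $\Pr(X\in A)\le\Pr(Y\in A)$ for every Borel up-set $A$. By Strassen's theorem \cite{St}, this holds if and only if there is a coupling with $X\le Y$ almost surely. The relation is preserved under weak limits.

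We use the following facts of Pr\'ekopa \cite{Pr}. Marginals of logconcave functions are logconcave. A measure $\mu$ with a logconcave density satisfies
\begin{equation}\label{PL}
\mu(\beta A+(1-\beta)A')\ge\mu(A)^\beta\mu(A')^{1-\beta},\qquad 0<\beta<1.
\end{equation}
In particular $x\mapsto\Pr(X\ge x)$ is logconcave. The next lemma is essentially from \cite{BN}; see also \cite{FVV}.

\begin{lemma}\label{tail}
For $x\in\R_+^N$ we have $\Pr(X\ge x)\le\exp(-\sum_ea_ex_e)$. For each single coordinate, $U_e\preceq a_eX_e\preceq\xi_e$. Consequently $1/2\le a_e\E X_e\le1$ and $1/3\le a_e^2\E X_e^2\le2$, so that $\E X_e^2\le8(\E X_e)^2$.
\end{lemma}
\begin{proof}
Logconcave densities are bounded, and this applies to the two-dimensional marginals of $X$. By inclusion--exclusion, $\Pr(X\ge\beta x)=1-\beta\sum a_ex_e+o(\beta)$ as $\beta\downarrow0$. Logconcavity gives $\Pr(X\ge x)\le\Pr(X\ge\beta x)^{1/\beta}$, and the first claim follows. It contains $a_eX_e\preceq\xi_e$. The density of $a_eX_e$ is at most $1$, which gives $U_e\preceq a_eX_e$.
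\end{proof}

To pass from orthants to all up-sets we use a lemma on mixtures of product measures. It is a continuous version of the $L^2$ argument that Li \cite{Li} introduced for spread measures, and that Fang and Wang \cite{FW} used to dominate a thinned spread set by a product measure.

\begin{lemma}\label{mix}
Let $L_1,\dots,L_N$ be independent with $\Pr(L_e\le s)=s/(1+s)$ for $s\ge0$. Let $T$ be a random vector with positive coordinates, independent of $L$, such that $\E\prod_{e\in S}T_e\le1$ for every set $S$. Then $(T_eL_e)_e\preceq L$.
\end{lemma}
\begin{proof}
For a fixed positive vector $t$ let $\nu_t$ be the law of $(t_eL_e)_e$. Its density is $\prod_et_e/(t_e+s_e)^2$. For a smooth function $u$ on the closed orthant, with compact support, put
\[
D_tu=\prod_e\big(1-(t_e+s_e)\partial_e\big)\,u .
\]
In one dimension,
\[
\frac{D_tu}{(t+s)^2}=-\Big(\frac u{t+s}\Big)',\qquad
\frac{(D_tu)^2}{(t+s)^2}=-\Big(\frac{u^2}{t+s}\Big)'+(u')^2 .
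\]
Integrating one coordinate at a time, we get
\begin{equation}\label{sobolev}
\int D_tu\,d\nu_t=u(0),\qquad \int(D_tu)^2\,d\nu_t=\sum_Sc_S\prod_{e\in S}t_e .
\end{equation}
Here $c_\emptyset=u(0)^2$, and $c_S$ is the integral of $\big((\prod_{e\in S}\partial_e)u\big)^2$ over $\R_+^S$, the other variables being zero. These coefficients are nonnegative and do not depend on $t$.

Let $A$ be a down-set. Take a smooth $h$ with $0\le h\le1$ and with compact support contained in $A$, and set
\[
u(s)=\prod_e(1+s_e)\int_{y\ge s}h\,d\nu_{\bf 1}.
\]
Then $D_{\bf 1}u=h$, and so $\sum_Sc_S=\int h^2d\nu_{\bf 1}\le\int h\,d\nu_{\bf 1}=u(0)$. Each point in the support of $u$ lies below a point in the support of $h$. Hence every $D_tu$ vanishes outside $A$. By \eqref{sobolev} and the Cauchy--Schwarz inequality,
\[
u(0)^2=\Big(\E\int_AD_Tu\,d\nu_T\Big)^2\le\E\nu_T(A)\cdot\sum_Sc_S\,\E\prod_{e\in S}T_e\le\E\nu_T(A)\cdot u(0).
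\]
Thus $\E\nu_T(A)\ge\int h\,d\nu_{\bf 1}$. Inside the open orthant, the boundary of $A$ meets each line parallel to $\bf 1$ at most once, so it is a null set. Taking the supremum over $h$ gives $\E\nu_T(A)\ge\nu_{\bf 1}(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: upper bound}

Scale the coordinates so that all $a_e=1$. Let $L$ be as in Lemma \ref{mix} and independent of $X$, and put
\[
T_e=\tfrac12\ee^{X_e/2},\qquad X'_e=2\ln(1+2T_eL_e).
\]
We first show that $X\preceq X'$. For $y>0$,
\[
k_y(x):=\Pr(X_e'\le y\mid X_e=x)=\frac{\ee^{y/2}-1}{\ee^{y/2}-1+\ee^{x/2}},\qquad\int_0^\infty k_y(x)\,dx=y .
\]
If $h$ is a nonincreasing density then $(h(x)-h(y))(k_y(x)-1_{x\le y})\le0$ for all $x$, and so $\int hk_y\le\int_0^yh$. Given $X_{e'}$ and $L_{e'}$ for all $e'\ne e$, the variable $X_e$ has a nonincreasing density. Replacing $X_e$ by $X_e'$ therefore cannot decrease the conditional probability of an up-set. Making these replacements one after another gives $X\preceq X'$.

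Next write $\ee^{x/2}=1+\frac12\int_0^\infty\ee^{s/2}1_{x\ge s}\,ds$, expand the product over $e\in S$, and apply Lemma \ref{tail} to each term. This gives
\[
\E\prod_{e\in S}\ee^{X_e/2}\le\prod_{e\in S}\E\,\ee^{\xi_e/2}=2^{|S|}.
\]
So Lemma \ref{mix} applies, and
\[
X\preceq X'\preceq\big(2\ln(1+2L_e)\big)_e\le\big(4\ln(1+L_e)\big)_e .
\]
The variables $\ln(1+L_e)$ are independent exponentials of mean $1$. Hence $X\preceq4\xi$. \qed

\section{Proofs: the uniform bound}

We place $F$ in a family of reweighted distributions with two parameters per coordinate. Raising $t_e$ removes the small values of $X_e$, and raising $z_e$ adds weight to the smallest values that remain. To each member of the family we attach a product measure, and we show by a maximum principle that it gives no larger probability to any up-set.

The argument can be viewed as a deterministic form of a localization process in the spirit of Eldan \cite{El}. The exchange between $z_e$ and $t_e$ at $z_e=0$ is modelled on the Az\'ema--Yor embedding \cite{AY}.

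Fix $\delta=10^{-13}$ and $\eta=10^{-3}$. We will prove that
\begin{equation}\label{goal}
\Big(\frac{\delta}{96}\,U_e\,\E X_e\Big)_e\preceq X .
\end{equation}
We may assume that $f$ is positive and continuous on $\R_+^N$, and that $f(x)\exp(\varepsilon\sum x_e)$ is down-monotone for some $\varepsilon>0$. Indeed, $f(|x_1|,\dots,|x_N|)$ is logconcave on $\R^N$. Convolve it with a Gaussian of covariance $\varepsilon I$, restrict to the orthant, multiply by $\exp(-\varepsilon\sum x_e)$ and normalize. The result has the required properties, and its law and its means converge to those of $X$ as $\varepsilon\downarrow0$.

\subsection{A family of weights}

Let $K(v)$ equal $0$ for $v\le1$, $(v-1)^2$ for $1\le v\le2$, and $1$ for $v\ge2$. For $t>0$ and $z\ge0$ define
\[
\kappa_t(x)=-\frac{\partial}{\partial t}K(x/t^4),\qquad w(x)=w_{t,z}(x)=K(x/t^4)+z\kappa_t(x),\qquad W(x)=\int_0^xw .
\]
So $w=0$ below $t^4$ and $w=1$ above $2t^4$. In between, with $y=x/t^4-1\in(0,1)$, we have $\kappa_t=8y(1+y)/t$ and $w=y^2+z\kappa_t$.

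\begin{lemma}\label{weights}\
\begin{description}
\item[(a)] The function $\kappa_t/w$ is nonnegative and nonincreasing on $(t^4,\infty)$.
\item[(b)] $W(2t^4)\le7t^3(t+z)$ and $\int\kappa_t^2/w\le256\,t^3/(t+z)$.
\item[(c)] $W^{1/3}$ is concave on $[t^4,\infty)$.
\end{description}
\end{lemma}
\begin{proof}
(a) We have $w/\kappa_t=z+ty/(8+8y)$ for $0<y<1$, and $\kappa_t=0$ for $y>1$.

(b) Integration gives $W(2t^4)=t^4/3+20zt^3/3$. On an interval of length $t^4$ we have
\[
\frac{\kappa_t^2}{w}\le\frac{16y/t}{z+ty/16}\le\frac{256}{t(t+z)},
\]
and $\kappa_t$ vanishes elsewhere.

(c) For $0<y<1$ we need $Ww'\le\frac23w^2$. There $w$ is a multiple of $y^2+2by$ for some $b\ge0$, and
\[
(y^3/3+by^2)(2y+2b)=\tfrac23y^2(y+3b)(y+b)\le\tfrac23(y^2+2by)^2 .
\]
At $y=1$ the function $w$ can only jump down, and afterwards it is constant.
\end{proof}

A \emph{state} is a choice of $t_e>0$ and $z_e\ge0$ for every $e$. It determines weights $w_e=w_{t_e,z_e}$ and the probability measure
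\[
d\mu=\frac1Z\,f(x)\prod_ew_e(x_e)\,dx .
\]
Until the end of Section \ref{secmax}, $X$ has law $\mu$. Put
\[
m_e=\E X_e,\qquad \alpha_e=\frac{\kappa_{t_e}(X_e)}{w_e(X_e)},\qquad
\lambda_e=\frac{t_e^3(t_e+z_e)}{\delta m_e},\qquad b_e=\frac{t_e+z_e}{\sqrt{\lambda_e}} .
\]
From now on $\partial_e$ means $\partial/\partial z_e$. For a fixed function $\phi$ of at most linear growth, both $Z$ and $Z\,\E\phi(X)$ are affine in $z_e$, and $\partial_eZ=Z\,\E\alpha_e$. Hence
\begin{equation}\label{harm}
\partial_e\E\phi(X)=\Cov(\phi(X),\alpha_e),\qquad
\big(\partial_e^2+2(\E\alpha_e)\partial_e\big)\E\phi(X)=0 .
\end{equation}

The measure $\mu$ need not be logconcave, but it is the image of one that is. Let $\chi_e:[0,\infty)\to[t_e^4,\infty)$ be the inverse of $W_e^{1/3}$. It is increasing, and it is convex by Lemma \ref{weights}(c). Let $Y=(Y_e)_e\in(\R^3)^N$ have density
\begin{equation}\label{lift}
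\hat f(y)\ \propto\ f\big(\chi_1(|y_1|),\dots,\chi_N(|y_N|)\big).
\end{equation}
Since $f$ is down-monotone and logconcave, $\hat f$ is logconcave. The map $y\mapsto|y|^3$ takes Lebesgue measure on $\R^3$ to a multiple of Lebesgue measure on $\R_+$. Therefore $(\chi_e(|Y_e|))_e$ has law $\mu$, and we take this to be $X$.

\subsection{A covariance estimate}

We use the following inequality of Barthe and Klartag \cite[Proposition 10]{BK}. Let $Y$ have a logconcave density on $\R^d$. Let $\Psi$ be locally Lipschitz, with $\Psi(Y)$ and its partial derivatives $\Psi_j(Y)$ square integrable and $\E\Psi_j(Y)=0$ for all $j$. Then
\begin{equation}\label{BKineq}
\Var\Psi(Y)\le\sum_{j=1}^d\Big(\sup_u\E[\Psi_j(Y)u(Y)]\Big)^2 .
\end{equation}
The supremum is over locally Lipschitz $u$ with $\E u(Y)^2<\infty$ and $\E|\nabla u(Y)|^2\le1$. The way we apply it follows Klartag \cite{Kl}, with balls in place of segments. For matrices, $\|\cdot\|$ is the operator norm.

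\begin{lemma}\label{cov}
Let $Q$ be a set of coordinates with $\lambda_e\le1$ for all $e\in Q$. Define
\[
B_{ek}=b_k\,\partial_k\ln m_e=\Cov\Big(\frac{X_e}{m_e},\,b_k\alpha_k\Big),\qquad e,k\in Q .
\]
Then $\|B\|\le\eta$, and $b_e\E\alpha_e\le\eta$ for $e\in Q$. Moreover, $m_e\le2t_e^4+1/\varepsilon$ for every coordinate in every state.
\end{lemma}
\begin{proof}
\emph{Step 1: one coordinate.} Fix $e$ and drop it from the notation. The marginal density of this coordinate is $wg$, where $g$ is obtained by integrating out the other coordinates. Writing those as in \eqref{lift}, we see from Pr\'ekopa's theorem that $g$ is logconcave. Also $g(x)\ee^{\varepsilon x}$ is nonincreasing.

Put $d=2t^4$. Given $X>d$, the variable $X-d$ has density proportional to $g(d+\cdot)$. Let $\tau$ be its mean. Then $m\le d+\tau$ and $\tau\le1/\varepsilon$, which proves the last claim.

Now suppose $\lambda\le1$. Then $d\le2\delta m$ and $W(d)\le7\delta m$, and so $\tau\ge m/2$. Lemma \ref{tail} gives $g(d)\le1/\tau$. Let $-\beta$ be the right derivative of $\ln g$ at $d$. Concavity of $\ln g$ gives both $\beta\le1/\tau$ and $g(0)\le g(d)\ee^{\beta d}$. Hence
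\[
g(0)\le\ee^{4\delta}/\tau\le4/m .
\]
By Lemma \ref{weights}(b),
\begin{equation}\label{fisher}
b^2\,\E\alpha^2\le\frac{(t+z)^2}{\lambda}\cdot\frac4m\cdot\frac{256\,t^3}{t+z}=1024\,\delta .
\end{equation}
In particular $b\,\E\alpha\le\eta$. Also $\Pr(X\le d)\le g(0)W(d)\le28\delta\le1/2$, so $\tau\le2m$. By Lemma \ref{tail} again,
\begin{equation}\label{second}
(\E X^2)^{1/2}\le d+\sqrt8\,\tau\le6m .
\end{equation}

\emph{Step 2: sums.} Given $Y$, let $V$ be uniform on $(0,\hat f(Y))$. Given $V$ and all $Y_k$ with $k\ne e$, the point $Y_e$ is uniform in a ball of $\R^3$ centred at the origin. Call its radius $R_e$.

Let $\Psi(y)=\sum_eH_e(|y_e|)$, where each $H_e$ is locally Lipschitz and $H_e'$ has polynomial growth. The partial derivatives of $\Psi$ have mean zero, by symmetry. Let $j$ be one of the three coordinates of $y_e$. The function $H_e(|y_e|)-H_e(R_e)$ vanishes on the boundary of the ball, so integration by parts in the ball gives
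\[
\E[\Psi_j(Y)u(Y)]=-\E\big[(H_e(|Y_e|)-H_e(R_e))\,u_j(Y)\big].
\]
Thus \eqref{BKineq} yields
\begin{equation}\label{sums}
\Var\sum_eH_e(|Y_e|)\le3\sum_e\E\big(H_e(|Y_e|)-H_e(R_e)\big)^2 .
\end{equation}

If $H_e$ is a real multiple of a nonnegative nonincreasing function, then its term on the right is at most $\E H_e(|Y_e|)^2$. By Lemma \ref{weights}(a), $\alpha_e$ is a nonnegative nonincreasing function of $|Y_e|$. Approximating it in $L^2$ by Lipschitz functions of the same kind and using \eqref{fisher}, we obtain
\begin{equation}\label{var1}
\Var\sum_{e\in Q}x_eb_e\alpha_e\le3072\,\delta\,|x|^2\qquad\text{for all }x\in\R^Q .
\end{equation}

Next take $H_e=x_e\chi_e/m_e$ for $e\in Q$. We have $0\le\chi_e(R_e)-\chi_e(|Y_e|)\le R_e^3+2t_e^4$, because $W_e(x)\ge x-2t_e^4$. Since $Y_e$ is uniform in its ball, $\E R_e^6=3\,\E|Y_e|^6$. Finally $|Y_e|^3=W_e(X_e)\le X_e+7\delta m_e$. By \eqref{second}, the $L^2$ norm of $R_e^3+2t_e^4$ is at most $\sqrt3(6+7\delta)m_e+2\delta m_e\le11m_e$. So \eqref{sums} gives
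\begin{equation}\label{var2}
\Var\sum_{e\in Q}x_eX_e/m_e\le363\,|x|^2 .
\end{equation}
By \eqref{var1}, \eqref{var2} and the Cauchy--Schwarz inequality, $\|B\|^2\le363\cdot3072\,\delta\le\eta^2$.
\end{proof}

\subsection{Second derivatives of a monotone event}

A \emph{test} is a pair $i=(e,\theta)$, where $e=e(i)$ is a coordinate and $\theta$ is an integer power of $2$. It asks whether $x_e\le\theta^4$. A finite set $J$ of tests cuts each axis into intervals, which we call \emph{cells}. An up-set $A$ is \emph{determined by $J$} if it is a union of products of cells.

Consider a product measure under which test $i$ holds with probability $q_i$. The measure of $A$ is a polynomial $\Phi(q)$, and it is affine in the variables belonging to any one coordinate. Write $I_i=-\partial\Phi/\partial q_i$ and $\Phi_{ij}=\partial^2\Phi/\partial q_i\partial q_j$. Call $i=(e,\theta)$ \emph{pivotal} at $x$ if moving $x_e$ to the cell just above $\theta^4$ gives a point of $A$, while moving it to the cell just below does not. This does not depend on $x_e$, and $I_i$ is its probability.

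\begin{lemma}\label{hess}
Let $r_i>0$ for $i\in J$. Suppose that the probability of each cell is at least the sum of $r_i$ over the (at most two) tests that bound it. Let $M$ be a matrix indexed by coordinates, and let $|x_i|,|y_i|\le v_i$. Then
\[
\Big|\sum_{e(i)\ne e(j)}M_{e(i)e(j)}\,x_iy_j\,\Phi_{ij}\Big|\le4\|M\|\sum_i\frac{v_i^2I_i}{r_i}.
\]
\end{lemma}
\begin{proof}
Generate the cell of each coordinate independently as follows, marking at most one of its tests. With probability $2r_i$, mark test $i$ and choose one of the two cells next to it by a fair coin. With the remaining probability, mark nothing and choose the cell so that its overall law is correct. The hypothesis makes this possible.

Let $\pi_i$ be the indicator that $i$ is marked and pivotal, so that $\E\pi_i=2r_iI_i$. Let $\phi$ be $1$ on $A$ and $-1$ off $A$. We claim that
\begin{equation}\label{gram}
\E[\phi\,\pi_i\pi_j]=r_ir_j\Phi_{ij}\qquad\text{if }e(i)\ne e(j).
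\end{equation}
Both tests are marked with probability $4r_ir_j$. Condition on this and on the other coordinates. Then $1_A$ is an increasing function of two fair bits, and $\Phi_{ij}$ is the expectation of its mixed second difference.

If this function is AND, the difference is $1$, and both tests are pivotal at exactly one of the four points, where $\phi=1$. If it is OR, the difference is $-1$, and both are pivotal at exactly one point, where $\phi=-1$. In every other case the function depends on at most one bit, the difference is $0$, and the tests are never both pivotal. This proves \eqref{gram}.

Define random vectors by $\hat x_e=\sum_{e(i)=e}x_i\pi_i/r_i$ and $\hat y_e=\sum_{e(i)=e}y_i\pi_i/r_i$. Each sum has at most one nonzero term, so $\E|\hat x|^2$ and $\E|\hat y|^2$ are at most $2\sum v_i^2I_i/r_i$. Let $M_0$ be $M$ with its diagonal set to zero; then $\|M_0\|\le2\|M\|$. By \eqref{gram} the sum in the lemma equals $\E[\phi\,\hat x^TM_0\hat y]$, and the bound follows from the Cauchy--Schwarz inequality.
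\end{proof}

\subsection{The maximum principle}\label{secmax}

Let $\psi(s)=3s-2s^{3/2}$ for $0\le s\le1$, and $\psi(s)=1$ for $s\ge1$. For $0<s<1$,
\begin{equation}\label{psi}
s\le\psi\le3s,\qquad\psi'=3(1-\sqrt s),\qquad\psi''=-\frac{3}{2\sqrt s},\qquad1-\psi=(1-\sqrt s)^2(1+2\sqrt s).
\end{equation}
In a given state, put
\[
s_{e,\theta}=\frac{\theta^3\big(\theta+\max(\theta-t_e,0)+z_e\big)}{\delta m_e},\qquad\theta>0 .
\]
This increases continuously from $0$ to $\infty$ with $\theta$, and $s_{e,2\theta}\ge8s_{e,\theta}$. Let $\nu$ be the product measure under which $x_e\le\theta^4$ has probability $\psi(s_{e,\theta})$.

\begin{lemma}\label{max}
If the up-set $A$ is determined by a finite set $J$ of tests, then $\mu(A)\ge\nu(A)$ in every state.
\end{lemma}
\begin{proof}
We use induction on $|J|$. The case $J=\emptyset$ is trivial. Let $\Delta=\mu(A)-\nu(A)$, which is a continuous function of the state, and suppose that $\Delta<0$ at a state $(t^0,z^0)$. Then $A$ is neither empty nor the whole orthant.

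Let $Q$ be the set of coordinates that have a test in $J$. Keep the parameters of the other coordinates fixed, and minimize $\Delta$ over
\[
t_e^0\le t_e\le t^*,\qquad 0\le z_e\le z^*\qquad(e\in Q).
\]
Here $t^*$ exceeds every $t_e^0$ and every $\theta$ occurring in $J$. The number $z^*$ exceeds every $z_e^0$, and is so large that $z_{e(i)}=z^*$ implies $s_i\ge1$ for each $i\in J$. Such a $z^*$ exists by the last claim of Lemma \ref{cov}. From now on we work at a minimizing state, where $\Delta<0$.

\medskip\noindent
\emph{Step 1: every test $i=(e,\theta)\in J$ has $s_i<1$ and $\theta>t_e$.}
Suppose that $s_i\ge1$. We may take $i$ to be the highest test of $e$. Then the top cell of $e$ has $\nu$-measure zero. Form $A'$ from $A$ by treating this cell as the cell below it. Then $A'\subseteq A$ is an up-set determined by $J\setminus\{i\}$, and by induction
\[
\mu(A)\ge\mu(A')\ge\nu(A')=\nu(A).
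\]
Suppose instead that $\theta\le t_e$. We may take $i$ to be the lowest test of $e$. Then the bottom cell of $e$ has $\mu$-measure zero. Treating it as the cell above it gives an up-set $A''\supseteq A$ determined by $J\setminus\{i\}$, and
\[
\mu(A)=\mu(A'')\ge\nu(A'')\ge\nu(A).
\]
Both cases contradict $\Delta<0$.

It follows that $t_e<t^*$ and $z_e<z^*$ for $e\in Q$. Near our state we have
\[
s_i=\frac{\theta^3\ell_i}{\delta m_e},\qquad\text{where }\ell_i=2\theta-t_e+z_e .
\]
Put $\gamma_i=(t_e+z_e)/\ell_i\in(0,1]$. Since $\lambda_e\le s_i<1$, Lemma \ref{cov} applies to $Q$.

\medskip\noindent
\emph{Step 2: $\partial_e\Delta=0$ and $\partial_e^2\Delta\ge0$ for all $e\in Q$.}
This is clear if $z_e>0$. Suppose that $z_e=0$. The function $\Delta$ depends on $(t_e,z_e)$ only through integrals against $w_e$ and through the numbers $\ell_i$. At $z_e=0$ the derivative of $w_e$ in $t_e$ is $-\kappa_{t_e}=-\partial_ew_e$, and that of $\ell_i$ is $-\partial_e\ell_i$. So the right derivatives of $\Delta$ in $t_e$ and in $z_e$ sum to zero. By minimality both are nonnegative, and hence both vanish. Minimality then gives $\partial_e^2\Delta\ge0$ for the right second derivative.

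Define
\[
\cL=\sum_{k\in Q}\rho_k\big(\partial_k^2+2(\E\alpha_k)\partial_k\big),\qquad
\rho_k=\frac{(t_k+z_k)^2}{\sqrt{\lambda_k}}=b_k^2\sqrt{\lambda_k}.
\]
We have just shown that $\cL\Delta\ge0$. By \eqref{harm}, $\cL\mu(A)=0$ and $\cL m_e=0$. Therefore
\begin{equation}\label{contra}
\cL\,\nu(A)\le0 .
\end{equation}

\medskip\noindent
\emph{Step 3: $\cL\,\nu(A)>0$.}
We have $\nu(A)=\Phi(q)$ with $q_i=\psi(s_i)$. Put
\[
v_i=s_i\psi'(s_i),\qquad\Gamma_{ij}=\sum_{k\in Q}\rho_k(\partial_k\ln s_i)(\partial_k\ln s_j).
\]
Recall that $\Phi_{ij}=0$ when $e(i)=e(j)$. The chain rule gives
\begin{equation}\label{chain}
\cL\,\nu(A)=\sum_i\tfrac32s_i^{3/2}\Gamma_{ii}I_i\ -\ \sum_i\psi'(s_i)(\cL s_i)I_i\ +\sum_{e(i)\ne e(j)}\Gamma_{ij}v_iv_j\Phi_{ij}.
\end{equation}
We compare each of the three sums with $\Sigma=\sum_is_iI_i$. For $i=(e,\theta)$,
\begin{equation}\label{grad}
\sqrt{\rho_k}\,\partial_k\ln s_i=1_{k=e}\,\gamma_i\lambda_e^{-1/4}-B_{ek}\lambda_k^{1/4}.
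\end{equation}

\emph{The first sum.} By \eqref{grad}, $\Gamma_{ii}\ge\gamma_i^2\lambda_e^{-1/2}-2\eta$. We have $s_i/\lambda_e=(\theta/t_e)^3/\gamma_i$. Since $\theta>t_e$, we also have
\[
\frac{\gamma_i\theta}{t_e}\ge\frac{\theta(t_e+z_e)}{2t_e(\theta+z_e)}\ge\frac12 .
\]
Hence $\gamma_i^2(s_i/\lambda_e)^{1/2}=(\gamma_i\theta/t_e)^{3/2}>1/3$. The first sum is therefore at least $(\frac12-3\eta)\Sigma$.

\emph{The second sum.} Since $\cL m_e=0$, we have $\cL(1/m_e)=(2/m_e)\sum_kB_{ek}^2\sqrt{\lambda_k}$. Also $\cL\ell_i=2\rho_e\E\alpha_e$ and $\rho_e/\ell_i=\gamma_ib_e$. The product rule and Lemma \ref{cov} give
\[
\cL s_i=2s_i\Big(\sum_kB_{ek}^2\sqrt{\lambda_k}+\gamma_ib_e\E\alpha_e-\gamma_iB_{ee}\Big)\le6\eta s_i .
\]
As $0\le\psi'\le3$, the second sum is at most $18\eta\Sigma$.

\emph{The third sum.} We apply Lemma \ref{hess} with $r_i=\frac14\min(s_i,1-\psi(s_i))$. Its hypothesis is clear for the bottom and top cells. If $i,j$ are consecutive tests of one coordinate, with $j$ the higher, then $s_j\ge8s_i$. The cell between them has probability
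\[
\psi(s_j)-\psi(s_i)\ge s_j-3s_i\ge(s_i+s_j)/4\ge r_i+r_j ,
\]
as required. By \eqref{psi}, $v_i^2/r_i\le36s_i$. For $e=e(i)\ne e'=e(j)$, equation \eqref{grad} gives
\[
\Gamma_{ij}=-\gamma_iB_{e'e}-\gamma_jB_{ee'}+\big(B\,\mathrm{diag}(\sqrt{\lambda})\,B^T\big)_{ee'} .
\]
Each of the three matrices here has norm at most $\eta$, and $\gamma_i,\gamma_j\le1$. So the third sum is at most $3\cdot4\cdot36\,\eta\Sigma=432\eta\Sigma$ in absolute value.

Altogether $\cL\,\nu(A)\ge(\frac12-453\eta)\Sigma$. Every cell has positive probability under $\nu$ and $A$ is nontrivial, so some $I_i$ is positive. Hence $\cL\,\nu(A)>0$, which contradicts \eqref{contra}.
\end{proof}

\subsection{Proof of Theorem \ref{main}: lower bound}

Let $X$ again have law $F$. In Lemma \ref{max} take all $z_e=0$ and let all $t_e\downarrow0$. By dominated convergence, $\mu(A)\to\Pr(X\in A)$ and $m_e\to\E X_e$. Let $\tilde X$ have independent coordinates with
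\[
\Pr(\tilde X_e\le x)=\psi\Big(\frac{2x}{\delta\,\E X_e}\Big)\le\frac{6x}{\delta\,\E X_e}.
\]
Then $\Pr(X\in A)\ge\Pr(\tilde X\in A)$ for every up-set $A$ determined by finitely many tests.

For $x>0$ let $[x]_k$ be the largest of the numbers $0,16^{-k},16^{-k+1},\dots,16^k$ that is less than $x$. Applying this rounding to each coordinate, we have shown that $[\tilde X]_k\preceq[X]_k\le X$. Letting $k\to\infty$ gives $\tilde X/16\preceq X$. By independence, $(\delta U_e\E X_e/6)_e\preceq\tilde X$, and \eqref{goal} follows.

Since $a_e\E X_e\ge1/2$, we obtain $cU\preceq(a_eX_e)_e$ for any $c\le\delta/192$. Strassen's theorem now gives a coupling of $X$ with $U$ for the lower bound, and one of $X$ with $\xi$ for the upper bound. We combine them by making $U$ and $\xi$ conditionally independent given $X$. \qed

\section{Proofs: random graphs}

\subsection{Proof of Theorem \ref{sandwich}}

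In the coupling of Theorem \ref{main}, take
\[
G_p^-=\{e:4\xi_e\le a_ep\},\qquad G_p^+=\{e:cU_e\le a_ep\}.
\]
For the last statement, use $1/(\sqrt3\,\sigma_{\max})\le a_e\le\sqrt2/\sigma_{\min}$ and $4\sqrt3<7$. \qed

\subsection{Proof of Theorem \ref{thresh}}

(a) Let $A_p$ be the set of $x\in\R_+^N$ for which the graph $\{e:x_e\le p\}$ is not in $\cP$. Its measure $F(A_p)$ is continuous in $p$ and falls from $1$ to $0$, so $p_F$ exists. The set $A_p$ is an up-set, and hence for $0<\beta<1$,
\[
\beta A_p+(1-\beta)\R_+^N=\beta A_p=A_{\beta p}.
\]
By \eqref{PL}, $F(A_{\beta p})\ge F(A_p)^\beta$. Taking $\beta=1/\omega$, first with $p=p_F$ and then with $p=\omega p_F$, gives the two inequalities. They imply uniqueness.

(b) By Theorem \ref{sandwich}, $G_{F,p}\subseteq G_{n,q}$ when $p=\sigma_{\min}q/C$. When $p=14\sigma_{\max}q$ we have $G_{F,p}\supseteq G_{n,q}$, because $1-\ee^{-2q}\ge q$ for $q\le1/2$. \qed

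\section{Discussion}

Our results locate thresholds up to constant factors. Several finer questions remain.
\begin{description}
\item[1. The constants.] The best upper constant in Theorem \ref{main} lies between $\ee$ and $4$, and the best lower constant is at most $1/\ee$. Are the true values $\ee$ and $1/\ee$?
\item[2. Sharp thresholds.] A sandwich with a constant loss does not show that a sharp threshold of $G_{n,p}$ stays sharp in $G_{F,p}$. When all $a_e$ are equal, for which properties and densities is this so?
\item[3. Prescribed structure.] The polytopes proposed in \cite{FVV} for generating $H$-free graphs are not down-monotone, and an $H$-free graph cannot contain a binomial random graph above the threshold for $H$. Is there still a useful comparison from above?
\end{description}

\end{document}
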